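# Lagrangian cobordisms in $\Sigma\times\mathbb R^2$

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

Let $\Sigma$ be a connected surface without boundary, closed or not, with an area form $\sigma$. We give $\Sigma\times\mathbb R^2$ the symplectic form $\omega=\sigma\oplus dx\wedge dy$ and identify $\mathbb R$ with the $x$-axis. By a *cobordism* from an embedded circle $L_0\subset\Sigma$ to an embedded circle $L_1\subset\Sigma$ we mean a connected, properly embedded Lagrangian surface $V\subset\Sigma\times\mathbb R^2$ which agrees outside a compact set with
$$(L_0\times(-\infty,0])\cup(L_1\times[0,\infty)).$$

Hamiltonian isotopies give examples. Let $H$ be a compactly supported function on $\mathbb R\times\Sigma$, and let $\phi_x$ be the isotopy which is the identity for $x\ll0$ and whose generating field satisfies $\xi_x\lrcorner\,\sigma=dH_x$. Then
$$\Phi_H(q,x,y)=\big(\phi_x(q),\,x,\,y-H_x(\phi_x(q))\big)$$
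is a symplectomorphism, and the cobordism $\Phi_H(L_0\times\mathbb R)$ is called a *suspension*. We will show that under mild hypotheses there are no other cobordisms. Recall that $V$ is *weakly exact* if every disc with boundary on $V$ has symplectic area zero. Exact Lagrangians have this property.

**Theorem 1.** *Let $V\subset\Sigma\times\mathbb R^2$ be a cobordism from $L_0$ to $L_1$. Suppose that either*

*(a) $V$ is weakly exact, or*

*(b) $V$ is orientable and $L_0$ is not contractible.*

*Then a compactly supported Hamiltonian diffeomorphism of $\Sigma\times\mathbb R^2$ maps $V$ onto a suspension.*

The proof works in families, and so it also determines the homotopy type of the space of cobordisms.

**Theorem 2.** *If $L_0$ is not contractible, the space of orientable cobordisms from $L_0$ to $L_1$ is empty or weakly contractible. That is, every smooth family of such cobordisms, parameterized by a sphere and agreeing outside a fixed compact set, can be deformed through such families to a constant one.*

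Case (b) involves no condition on areas or Maslov indices. Orientability cannot be dropped from it. Indeed, we may place a small Lagrangian torus so that it crosses $L_0\times\mathbb R$ transversally and remove the double points by surgery [17], obtaining a cobordism of negative Euler characteristic. We make no claim about contractible circles.

Lagrangian cobordisms were introduced by V. I. Arnold [1], and their rigidity was studied by P. Biran and O. Cornea [2]. Biran and Cornea conjectured in 2012 that, for Lagrangians in any tame exact symplectic manifold, every exact cobordism with one positive and one negative end is Hamiltonian isotopic to a suspension. See [19, Section 1] and [5, Section 3] for the statement. Theorem 1(a) proves the conjecture when the cobordism lies in a four-manifold. Our methods say nothing about higher dimensions.

The general results on the conjecture have concerned the topology of the cobordism. H. L. Tanaka [20] showed that in simply connected cotangent bundles it is an $h$-cobordism. L. S. Suárez [19] showed that it is diffeomorphic to a product if it is orientable, spin and of dimension greater than five, and its ends carry its fundamental group. M. Bisgaard [3] obtained homological restrictions for cobordisms with small projection to $\mathbb R^2$.

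The closest results on Hamiltonian isotopy are the unknottedness of Lagrangian planes, due to Y. Eliashberg and L. Polterovich [9], and the nearby Lagrangian conjecture for $T^*T^2$, due to G. Dimitroglou Rizell, E. Goodman and A. Ivrii [7]. Relative versions of the latter were given by Dimitroglou Rizell [6, Theorem B] and Z.-X. Wang [22, Theorem 17]. Wang's statement covers exact annuli when $\Sigma=T^*S^1$. For a general surface one can lift $V$ to an annular cover of $\Sigma$, but an isotopy found there need not descend. Our proof does not use these theorems.

We will close $V$ up to a torus $L\subset\Sigma\times S^2$ and construct two transverse fibrations, each of which maps $L$ onto a circle. The first comes from a foliation by holomorphic spheres. We choose the almost-complex structure so that one of the two directions normal to $L$ is very long. A sphere cannot wind around $L_0$, so the monotonicity inequality prevents it from travelling far in this direction, and it follows that the spheres are graphs near $L$. The second fibration is constructed by hand. Adding forms pulled back by the two fibrations, as in Thurston's construction [21], we then deform the symplectic form to a product while $L$ remains Lagrangian.

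The scheme of adapting a holomorphic foliation to a Lagrangian and then applying Moser's method in the resulting product coordinates is due to R. Hind [13], building on Gromov [12]. It was developed for tori, together with inflation, in [7]. In those papers the foliation is adapted by splitting along a contact hypersurface. Here one explicit almost-complex structure suffices and no limit is taken.

Section 2 lists the theorems that we quote, and section 3 reduces the problem to annuli with equal ends. The holomorphic foliation is studied in section 4 and the symplectic form is deformed in section 5. In section 6 we assemble the isotopy.

## 2 Holomorphic curves and diffeomorphisms of surfaces

In this section $\widehat\Sigma$ is a closed oriented surface of positive genus. The first result is due to Gromov [12] and McDuff [15], see also [23]. It holds for every $J$, without genericity, because the class of a fibre generates $\pi_2(\widehat\Sigma\times S^2)$ and so cannot break.

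**Theorem 3.** *Let $J$ be an almost-complex structure on $\widehat\Sigma\times S^2$ compatible with a split symplectic form. The $J$-holomorphic spheres in the class $[\mathrm{point}\times S^2]$ are embedded and are the fibres of a smooth fibration, which depends smoothly on $J$. If $\widehat\Sigma\times\{w\}$ is $J$-holomorphic, then it meets each fibre transversally in one point.*

We will also use the classical monotonicity inequality. It says that a properly embedded complex curve in a ball of radius $r$ in $\mathbb C^2$, passing through the centre, has area at least $\pi r^2$.

The next statement is a special case of the main theorem of Chekanov [4].

**Theorem 4.** *Let $W\subset\widehat\Sigma\times\mathbb R^2$ be a closed connected Lagrangian surface such that the areas of all discs with boundary on $W$ lie in $a\mathbb Z$, where $a>0$. If $\phi$ is a compactly supported Hamiltonian diffeomorphism of Hofer norm less than $a$ and $\phi(W)$ is transverse to $W$, then $W\cap\phi(W)$ has at least $\dim H_*(W;\mathbb Z/2)$ points.*

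Finally we need the following facts, due to Smale [18], Earle and Schatz [8] and Gramain [11]. Contractibility is meant in the weak sense, and we use it to extend smooth families.

**Theorem 5.** *(i) The group of compactly supported diffeomorphisms of an open disc is contractible.*

*(ii) The group of compactly supported diffeomorphisms of an open annulus has contractible components, each containing exactly one power of a Dehn twist.*

*(iii) The space of unparameterized non-contractible embedded circles in an open annulus is contractible.*

## 3 Reduction to annuli

Let $V$ be as in Theorem 1. In case (a) too the circle $L_0$ is not contractible, since otherwise it would bound an embedded disc in $\Sigma$, of positive area.

Choose a compact connected subsurface $\Sigma_0\subset\Sigma$ whose interior contains the projection of $V$. If $\Sigma$ is closed we take $\Sigma_0=\Sigma$. Cap each boundary circle of $\Sigma_0$ with a surface of genus one and extend $\sigma$. This gives a closed surface $\widehat\Sigma$ of positive genus, and $\pi_1(\Sigma_0)\to\pi_1(\widehat\Sigma)$ is injective. Since also $\pi_2(\widehat\Sigma)=0$, a weakly exact $V$ remains weakly exact in $\widehat\Sigma\times\mathbb R^2$.

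In case (a) the next lemma also follows from Floer theory for cobordisms, compare [2] and [3].

**Lemma 6.** *$V$ is an annulus.*

**Proof** Choose $R$ such that $V$ consists only of its two ends outside a compact subset of $\Sigma\times(-R,R)^2$, and let $V'=V\cap\{|x|\le R\}$. For large $b$, let $\Gamma$ be a smooth convex curve made of the segments $[-R,R]\times\{0\}$ and $[-R,R]\times\{b\}$ and two strictly convex arcs close to semicircles. Let $W$ be the union of $V'$, its translate by $(0,b)$, the product of $L_0$ with the left arc, and the product of $L_1$ with the right arc. Then $W$ is a closed Lagrangian diffeomorphic to the double of $V'$, so $\chi(W)=2\chi(V)$. As $V$ is connected and has two ends, it suffices to prove that $\chi(W)\ge0$.

If $V$ is orientable then so is $W$. Its self-intersection number is $-\chi(W)$, and this vanishes because $W$ is displaced by a translation.

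Now suppose that $V$ is weakly exact. Let $r:W\to V'$ be the map which identifies the two copies of $V'$ and collapses the arcs. It commutes with projection to $\widehat\Sigma$. So if a disc has boundary $c$ on $W$, then $r\circ c$ bounds a disc with the same projection to $\widehat\Sigma$, and the second disc has area zero. Hence the first has area
$$\int_c x\,dy-\int_{r\circ c}x\,dy .$$
The form $x\,dy-r^*(x\,dy)$ vanishes on both copies of $V'$ and equals $x\,dy$ over the arcs. This area is therefore an integer multiple of the area $a$ enclosed by $\Gamma$, which is of order $b^2$.

Translation of $W$ by $(0,3R)$ is realized by a compactly supported Hamiltonian diffeomorphism with Hofer norm of order $b$. For large $b$ the translate misses $W$ over $\{|x|\le R\}$, and elsewhere meets it cleanly in two circles, one over each arc. After a small perturbation there are four transverse intersection points. Theorem 4 now gives
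$$4\ge\dim H_*(W;\mathbb Z/2)=4-\chi(W).\qquad\Box$$

**Lemma 7.** *There is a Hamiltonian isotopy supported in $\operatorname{int}\Sigma_0$ which takes $L_0$ to $L_1$.*

**Proof** The annulus $V'$ projects to a homotopy from $L_0$ to $L_1$ in $\Sigma_0$. This homotopy sweeps out area zero, since
$$\int_{V'}\sigma=-\int_{\partial V'}x\,dy=0.$$
Homotopic non-contractible embedded circles are isotopic [10], so there is an isotopy $f_s$ supported in $\operatorname{int}\Sigma_0$ with $f_1(L_0)=L_1$, respecting the orientations given by $V'$. The area swept out by $f_s(L_0)$ is the area of a torus mapped to $\Sigma_0$. It is therefore zero unless $\Sigma_0$ is a torus, and in that case we can make it zero by composing with a loop of translations.

It follows that $f_1^*\sigma$ and $\sigma$ give equal areas to each component of $\Sigma_0\setminus L_0$. By Moser's method we can compose with an isotopy preserving $L_0$ so that $f_1^*\sigma=\sigma$. We can then deform the path $f_s$, with fixed endpoints, to a symplectic isotopy.

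The flux of this isotopy vanishes on $[L_0]$. So it is represented by a compactly supported closed $1$-form whose restriction to $L_0$ is zero. The flow of the dual vector field preserves $L_0$, and composing with it we may make the total flux zero. Then $f_1$ is Hamiltonian, see [16, Chapter 10]. $\Box$

Let $H$ generate the isotopy of Lemma 7. The map $\Phi_H$ takes suspensions to suspensions, and conjugation by it preserves the group of compactly supported Hamiltonian diffeomorphisms. Replacing $V$ by $\Phi_H^{-1}(V)$, we may assume that both ends are the same circle $\gamma$. For a family as in Theorem 2, one choice of $\Sigma_0$ and $H$ serves for all members. Thus Theorem 2 is a consequence of the following statement, and in section 6 we will deduce Theorem 1 from it as well.

**Proposition 8.** *Let $\gamma\subset\operatorname{int}\Sigma_0$ be a non-contractible embedded circle. Let $V_k\subset\operatorname{int}\Sigma_0\times\mathbb R^2$ be a smooth family of Lagrangian annuli, parameterized by a compact manifold, which agree with $\gamma\times\mathbb R$ outside a fixed compact set. Then there are Lagrangian isotopies from $V_k$ to $\gamma\times\mathbb R$, depending smoothly on $k$ and supported in a fixed compact subset of $\operatorname{int}\Sigma_0\times\mathbb R^2$.*

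We will suppress $k$ from the notation. All constants and neighbourhoods below can be taken independent of $k$ by compactness. Every other choice is either made from a contractible space or produced by the usual arguments of Moser and Weinstein, and so can be made smoothly in $k$.

## 4 Holomorphic spheres near the cobordism

Fix $R>1$ such that $V$ agrees with $\gamma\times\mathbb R$ outside a compact subset of $\operatorname{int}\Sigma_0\times\operatorname{int}B$, where $B=[-R,R]^2$. Write $S^2=\mathbb R^2\cup\{\infty\}$ and let $S^1\subset S^2$ be the closure of the $x$-axis. Choose an area form $\alpha$ on $S^2$ equal to $dx\wedge dy$ near $B$, and let $a$ be its total area. We put
$$X=\widehat\Sigma\times S^2,\qquad \Omega=\sigma\oplus\alpha .$$
The closure $L$ of $V$ in $X$ is Lagrangian.

Near $\gamma$ choose coordinates $\theta\in\mathbb R/\mathbb Z$ and $p$ with $\sigma=d\theta\wedge dp$ and $\gamma=\{p=0\}$. Near $S^1$ choose a coordinate $w=t+iv$, with $t\in\mathbb R/\ell\mathbb Z$, such that $\alpha=dt\wedge dv$ and $S^1=\{v=0\}$, and such that $(t,v)=(x,y)$ near $S^1\cap B$. Note that $\ell>2$. Let
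$$A_r=\{|p|<r\}\subset\Sigma_0,\qquad E_r=\{|v|<r\}\subset S^2 .$$

Since $\gamma$ is not freely homotopic to its inverse, there is a diffeomorphism $\psi:\gamma\times S^1\to L$ which is the identity for $t$ outside a compact subinterval of $(-R,R)$. Under $\psi$ the $\theta$-loop represents $[\gamma]\in\pi_1(X)=\pi_1(\widehat\Sigma)$.

We claim that the $t$-loop represents a power of $[\gamma]$. If the genus is at least two, this holds because the two classes commute and $[\gamma]$ is primitive. If the genus is one, it holds because the projection $L\to\widehat\Sigma$ has degree zero. Indeed $\int_L\sigma=-\int_L\alpha=0$, as $L$ does not project onto $S^2$.

After composing $\psi$ with Dehn twists we may therefore assume that the $t$-loop is contractible in $X$. By Theorem 5(ii), the space of such $\psi$ is contractible.

By Weinstein's theorem, for some $0<\delta<1$ the map $\psi$ extends to a symplectic embedding of a neighbourhood of the closure of $A_{3\delta}\times E_{3\delta}$. We may assume that it is the inclusion for $t$ outside a compact subinterval of $(-R,R)$, and that it maps the part where $|t|<R$ into $\operatorname{int}\Sigma_0\times\operatorname{int}B$. Let $\nu$ be the image of $A_{3\delta}\times E_{3\delta}$. We use $(\theta,p,w)$ as coordinates on $\nu$. Outside $\widehat\Sigma\times B$ they are the product coordinates.

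Now fix a number $N\ge1$ with
$$N>\frac{8a}{\pi\delta^2},\tag{1}$$
and set
$$\zeta=\frac{\theta}{N}+iNp .$$
Locally on $\nu$, the form $\Omega$ is the standard Kähler form in the coordinates $(\zeta,w)$. Choose compatible complex structures on $\widehat\Sigma$ and $S^2$ for which $\zeta$ and $w$ are holomorphic on $A_{3\delta}$ and $E_{3\delta}$. Let $J$ be an $\Omega$-compatible almost-complex structure such that $(\zeta,w)$ are holomorphic on $\nu$, and such that $J$ is the product structure outside a compact subset of $\operatorname{int}\Sigma_0\times\operatorname{int}B$. These two conditions agree where both apply.

Let $\Pi:X\to\widehat\Sigma$ be the fibration given by Theorem 3, normalized so that $\Pi(q,\infty)=q$.

**Lemma 9.** *Let $S$ be a fibre of $\Pi$, and let $C$ be a component of the intersection of $S$ with $A_{2\delta}\times E_{2\delta}\subset\nu$. Then $p$ varies by less than $\delta/4$ on $C$. If $C$ meets $\{|p|<3\delta/2\}$, then it is the graph of a holomorphic map $E_{2\delta}\to A_{2\delta}$ and contains the point $(\Pi(S),\infty)$.*

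**Proof** Let $C'$ be the component of $S\cap\nu$ containing $C$. Every loop in $C'$ is contractible in $X$, because $S$ is a sphere. The $t$-loop of $\nu$ is contractible in $X$ and the $\theta$-loop has infinite order. Hence $\theta$ lifts to a real valued function on $C'$. This realizes $C'$ as a properly embedded complex curve, of area at most $a$, in the flat domain
$$\{|\operatorname{Im}\zeta|<3N\delta,\ |\operatorname{Im}w|<3\delta\}\subset\mathbb C\times(\mathbb C/\ell\mathbb Z).$$
The ball of radius $\delta$ about any point of $C$ is embedded in this domain.

Suppose that $p$ varies by at least $\delta/4$ on $C$. Then $\operatorname{Im}\zeta$ takes every value in an open interval of length $N\delta/4$. So $C$ contains at least $N/8$ points at mutual distances at least $2\delta$. The balls of radius $\delta$ about these points are disjoint, and monotonicity gives $a\ge N\pi\delta^2/8$. This contradicts (1).

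If $C$ meets $\{|p|<3\delta/2\}$, it therefore lies in $\{|p|<7\delta/4\}$. Consequently the holomorphic map $w:C\to E_{2\delta}$ is proper. As $C$ is connected and not compact, this map is a branched covering. The preimage of $\infty$ lies in $S\cap(\widehat\Sigma\times\{\infty\})$, which is the single transverse intersection point $(\Pi(S),\infty)$. Thus the covering has degree one. $\Box$

From now on we work on $X_0=\Sigma_0\times S^2$, and we set
$$Z=(\Sigma_0\times\{\infty\})\cup(\partial\Sigma_0\times S^2).$$

**Lemma 10.** *There is a fibration $\Pi:X_0\to\Sigma_0$ by spheres with the following properties.*

*(i) $\Omega\wedge\Pi^*\sigma>0$.*

*(ii) $\Pi$ is the first projection near $Z$.*

*(iii) $\Pi(L)\subset A_{\delta/4}$, and there is an open set $T$, with $L\subset T\subset\nu$, such that $(\Pi,w):T\to A_\delta\times E_{2\delta}$ is a diffeomorphism.*

**Proof** We start with the holomorphic fibration. For $q$ outside a compact subset of $\operatorname{int}\Sigma_0$, the sphere $\{q\}\times S^2$ is holomorphic and so is a fibre. Hence $\Pi$ restricts to a fibration of $X_0$ which is the first projection near $\partial\Sigma_0\times S^2$. Property (i) holds because the fibres are symplectic.

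Let $P=A_{3\delta/2}\times E_{2\delta}\subset\nu$ and $T=P\cap\Pi^{-1}(A_\delta)$. By Lemma 9, each point of $P$ lies on a graph through $(q,\infty)$, where $q$ is its image under $\Pi$. In particular $\Pi$ maps $P\cap\{p=0\}$ into $A_{\delta/4}$. For $q\in A_\delta$ the graph through $(q,\infty)$ stays in $P$. So $(\Pi,w):T\to A_\delta\times E_{2\delta}$ is bijective. It is a local diffeomorphism because $w$ is a coordinate on each graph. This proves (iii).

It remains to arrange (ii) near $\Sigma_0\times\{\infty\}$. Let $D\subset E_\delta\setminus B$ be a small round disc about $\infty$. Let $\kappa:S^2\to S^2$ be the identity outside $D$, and in polar coordinates on $D$ let
$$\kappa(r,\vartheta)=(f(r),\vartheta),$$
where $f$ is non-decreasing, vanishes near $0$, and equals $r$ near $\partial D$. We replace $\Pi$ by $\Pi\circ(\mathrm{id}\times\kappa)$, which satisfies (ii).

Over $D$ the structure $J$ is a product, so by Theorem 3 each old fibre is there the graph of a holomorphic map $h:D\to\Sigma_0$. The corresponding new fibre is the graph of $h\circ\kappa$. Both $h$ and $\kappa$ have non-negative Jacobian, so this graph is symplectic and (i) persists. Property (iii) persists, with $T$ defined as before, because $\mathrm{id}\times\kappa$ maps $P$ to itself and only changes the coordinate $w$. $\Box$

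## 5 Deforming the symplectic form

We first complete $\Pi$ to a system of product coordinates, and then correct these so that $L$ becomes a product.

**Lemma 11.** *There are maps $\mu:X_0\to S^2$ and $\Pi':X_0\to\Sigma_0$ with the following properties.*

*(i) Both $(\Pi,\mu)$ and $F=(\Pi',\mu)$ are diffeomorphisms of $X_0$ equal to the identity near $Z$.*

*(ii) The set $(\Pi,\mu)^{-1}(\overline A_{3\delta/4}\times\overline E_\delta)$ lies in $T$, and $\mu=w$ on it.*

*(iii) $\Pi'=\Pi$ outside the compact set $Q=(\Pi,\mu)^{-1}(\overline A_{\delta/2}\times\overline E_{\delta/2})$.*

*(iv) $F(L)=\gamma\times S^1$.*

**Proof** To define $\mu$ we must identify each fibre of $\Pi$ with $S^2$. Near $Z$ we use the second projection. In the fibres over a neighbourhood of $\overline A_{3\delta/4}$ we use $w$ near the annulus $T\cap\{|v|\le\delta\}$. These prescriptions agree where they overlap.

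Over a neighbourhood of $\overline A_{3\delta/4}$ it remains to extend the identification across two discs in each fibre. Once this is done, it remains to extend it across one disc in each of the other fibres. By Theorem 5(i) the space of extensions in each fibre is non-empty and contractible, so both steps are possible. This gives $\mu$ and property (ii).

For $t\in S^1$, let $c_t=\Pi(L\cap\mu^{-1}(t))$. By (ii) and Lemma 10(iii), these are embedded circles in $A_{\delta/4}$ depending smoothly on $t$. They equal $\gamma$ for $t$ near $\infty$, and so are all non-contractible.

Let $\mathcal G$ be the identity component of the group of compactly supported diffeomorphisms of $A_{\delta/2}$. The map $g\mapsto g^{-1}(\gamma)$ is a fibration from $\mathcal G$ onto the space of non-contractible circles in $A_{\delta/2}$. Both spaces are contractible by Theorem 5, and hence so are the fibres. We can therefore choose a smooth family $G_t\in\mathcal G$, for $t\in S^1$, with $G_t(c_t)=\gamma$ and with $G_t=\mathrm{id}$ near $\infty$.

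As $\mathcal G$ is contractible, this extends to a smooth family $G_w$, for $w\in S^2$, which is the identity near $\infty$ and outside $E_{\delta/2}$. The map
$$\Pi'(z)=G_{\mu(z)}(\Pi(z))$$
has the required properties. $\Box$

The fibres of $\Pi'$ need not be $\Omega$-symplectic, and we will make them so by changing the form. Call a $2$-form on $\Sigma_0$ *balanced* if its integrals over the components of $\Sigma_0\setminus\gamma$ are proportional to those of $\sigma$.

**Lemma 12.** *There is a path $\Omega_s$, $0\le s\le1$, of symplectic forms on $X_0$, all vanishing on $L$, with $\Omega_0=\Omega$ and $\Omega_1=F^*(K\sigma\oplus\alpha)$ for some $K>0$. Moreover*
$$\Omega_s=\sigma_s\oplus\alpha_s+d\beta_s,$$
*where $\sigma_s$ is a balanced area form on $\Sigma_0$, $\alpha_s$ is an area form on $S^2$, and $\beta_s$ vanishes on a fixed neighbourhood of $Z$. At $s=0$ these are $\sigma$, $\alpha$ and $0$.*

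**Proof** Choose a function $\rho\ge0$ on $\Sigma_0$ which vanishes on $A_{\delta/2}$ and is positive outside $A_{3\delta/4}$. Rescaling it on the two sides of $\gamma$ if $\gamma$ separates, we may assume that $\rho\sigma$ is balanced. Choose a function $b\ge0$ on $S^2$ which is supported in $E_\delta$ and positive on $\overline E_{\delta/2}$, and let $\eta=\mu^*(b\alpha)$.

Our path runs linearly from $\Omega$ through the four forms
$$\Theta_1=\Omega+K_1\Pi^*(\rho\sigma),\qquad \Theta_2=\Theta_1+K_2\eta,$$
$$\Theta_3=\Theta_2+K\,\Pi'^*\sigma,\qquad \Theta_4=\mu^*\alpha+K\,\Pi'^*\sigma ,$$
where the positive constants $K_1,K_2,K$ will be chosen in this order. All these forms vanish on $L$, because $\rho$ vanishes on $\Pi(L)$ while $\mu(L)$ and $\Pi'(L)$ are circles. Also $\Theta_4=F^*(K\sigma\oplus\alpha)$. We check nondegeneracy on each segment, using the fact that a $2$-form pulled back from a surface has square zero.

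The first segment is symplectic for any $K_1$, by Lemma 10(i).

For the second we compute
$$\Theta_1\wedge\eta=(b\circ\mu)\big(\Omega\wedge\mu^*\alpha+K_1(\rho\circ\Pi)\,\Pi^*\sigma\wedge\mu^*\alpha\big).$$
By Lemma 11(i), $\Pi^*\sigma\wedge\mu^*\alpha$ is a positive volume form. At points of the support of $\eta$ lying over $A_{3\delta/4}$, Lemma 11(ii) gives
$$\Omega\wedge\mu^*\alpha=d\theta\wedge dp\wedge dt\wedge dv>0 .$$
Outside $A_{3\delta/4}$ the function $\rho$ has a positive lower bound. So we can choose $K_1$ such that $\Theta_1\wedge\eta\ge0$ everywhere. The second segment is then symplectic for any $K_2$.

Next, we have
$$\eta\wedge\Pi'^*\sigma=(b\circ\mu)\,\mu^*\alpha\wedge\Pi'^*\sigma .$$
This is non-negative everywhere and positive on $Q$. Outside $Q$ we have $\Pi'=\Pi$, and so there $\Theta_1\wedge\Pi'^*\sigma=\Omega\wedge\Pi^*\sigma>0$. Hence for large $K_2$,
$$\Theta_2\wedge\Pi'^*\sigma>0\quad\text{on }X_0 .$$
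The third segment is then symplectic for any $K$.

The forms on the last segment are $\Lambda+K\,\Pi'^*\sigma$, where $\Lambda$ is a convex combination of $\Theta_2$ and $\mu^*\alpha$. Their squares are
$$\Lambda^2+2K\,\Lambda\wedge\Pi'^*\sigma .$$
Since $\Lambda\wedge\Pi'^*\sigma$ has a positive lower bound, these are positive for large $K$.

Finally, define $\sigma_s\oplus\alpha_s$ by replacing $\Pi$ and $\Pi'$ with the first projection, and $\mu$ with the second, in the formulas above. Then $\sigma_s$ is a balanced area form and $\alpha_s$ is an area form. The difference $\Omega_s-\sigma_s\oplus\alpha_s$ is closed and has compact support in $X_0\setminus Z=\operatorname{int}\Sigma_0\times\mathbb R^2$.

This difference has integral zero over each $\{q\}\times S^2$. Indeed $\Pi$ and $\Pi'$ are null-homotopic on this sphere, since $\pi_2(\Sigma_0)=0$. The map $\mu$ has degree one on it, since $\mu^{-1}(\infty)=\Sigma_0\times\{\infty\}$ and $\mu$ is the second projection nearby. Now integration over $\mathbb R^2$ identifies $H^2_c(\operatorname{int}\Sigma_0\times\mathbb R^2)$ with $H^0_c(\operatorname{int}\Sigma_0)$, so the difference has a compactly supported primitive. We choose primitives at the vertices of the path and interpolate linearly, and then reparameterize to make the path smooth. $\Box$

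## 6 End of the proof

We now return to $\Sigma_0\times\mathbb R^2$ and prove Proposition 8. Let $U\subset S^2\setminus B$ be a neighbourhood of $\infty$ over which $F$ is the identity and all $\beta_s$ vanish. Let $\chi\ge0$ be a function on $\mathbb R^2$ which vanishes outside $U$ and equals $1$ near $\infty$. Since the forms $\Omega_s$ are split over $U$, the forms $\Omega_s+\chi\,dx\wedge dy$ are symplectic on $\Sigma_0\times\mathbb R^2$, and they vanish on $V$.

We precede this path by the linear path from $\omega$ to $\sigma\oplus(\alpha+\chi\,dx\wedge dy)$. Along this initial segment the forms are split and are unchanged over $B$, so they also vanish on $V$. Reparameterizing and relabelling, we obtain a smooth path of symplectic forms
$$\omega_s=\sigma_s\oplus(a_s\,dx\wedge dy)+d\beta_s,\qquad 0\le s\le1,$$
for which $V$ is Lagrangian. Here $\sigma_s$ is balanced, $a_s$ is a positive function which is at least $1$ outside a fixed compact set, and $\beta_s$ is supported in a fixed compact subset of $\operatorname{int}\Sigma_0\times(\mathbb R^2\setminus U)$. We have $\sigma_0=\sigma$, $a_0=1$ and $\beta_0=0$, and $\omega_1$ is the pullback by $F$ of a split form.

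Choose a compactly supported isotopy $\Gamma_s$ of lines in $\mathbb R^2$ from the $x$-axis to a line $\Gamma_1$ lying in $U$. For example, we can push a long segment of the axis out to a large semicircle. The annulus
$$V_*=\gamma\times\Gamma_1$$
is Lagrangian for every $\omega_s$. Since $F(V)=\gamma\times\mathbb R$ and $F(V_*)=V_*$, the annuli $F^{-1}(\gamma\times\Gamma_s)$ form an $\omega_1$-Lagrangian isotopy from $V$ to $V_*$.

Next we trivialize the path $\omega_s$ up to scale. Let $\lambda_s=\int_{\Sigma_0}\sigma_s\big/\int_{\Sigma_0}\sigma$. As $\sigma_s$ is balanced, $\lambda_s^{-1}\sigma_s-\sigma$ has a primitive whose restriction to $\gamma\cup\partial\Sigma_0$ is zero. Moser's method therefore gives an isotopy $f_s$ of $\Sigma_0$, preserving $\gamma$, with $f_s^*\sigma_s=\lambda_s\sigma$.

On $\mathbb R^2$ define $g_s(x,y)=(x,Y_s(x,y))$ by
$$\int_0^{Y_s(x,y)}a_s(x,y')\,dy'=\lambda_s\,y .$$
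The lower bound on $a_s$ shows that $g_s$ is a diffeomorphism. It fixes the $x$-axis, and $g_s^*(a_s\,dx\wedge dy)=\lambda_s\,dx\wedge dy$. Hence
$$\lambda_s^{-1}(f_s\times g_s)^*\omega_s=\omega+d\beta'_s,$$
where $\beta'_0=0$ and the $\beta'_s$ are supported in a fixed compact subset of $\operatorname{int}\Sigma_0\times\mathbb R^2$. A further application of Moser's method gives an isotopy $m_s$, supported in this compact set, with $m_s^*(\omega+d\beta_s')=\omega$.

The diffeomorphisms $\Psi_s=(f_s\times g_s)\circ m_s$ satisfy
$$\Psi_0=\mathrm{id},\qquad \Psi_s^*\omega_s=\lambda_s\,\omega ,$$
and outside a compact set they preserve $\gamma\times\mathbb R$. So each of the four paths
$$\Psi_s^{-1}(V),\qquad \Psi_1^{-1}F^{-1}(\gamma\times\Gamma_s),\qquad \Psi_{1-s}^{-1}(V_*),\qquad \gamma\times\Gamma_{1-s}$$
is an $\omega$-Lagrangian isotopy with compact support in $\operatorname{int}\Sigma_0\times\mathbb R^2$. Each begins where the previous one ends, and together they lead from $V$ to $\gamma\times\mathbb R$. This proves Proposition 8, and with it Theorem 2.

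To prove Theorem 1 we make this isotopy exact. Parameterize it by embeddings $\iota_s:\gamma\times\mathbb R\to\Sigma\times\mathbb R^2$ which are independent of $s$ outside a compact set. The $1$-forms $\iota_s^*(\partial_s\iota_s\lrcorner\,\omega)$ are closed and compactly supported. Their classes in $H^1_c(\gamma\times\mathbb R)\cong\mathbb R$ are given by their integrals $e(s)$ along a line $\{\mathrm{point}\}\times\mathbb R$.

Let $\tau(x)$ be a bump function of integral one, supported so far to the right that the isotopy is constant there, and let $c(s)=\int_0^se$. Over the support of $\tau$, replace $\gamma\times\mathbb R$ at time $s$ by the product of $\gamma$ with the graph $\{y=c(s)\tau(x)\}$. This changes $e(s)$ to $e(s)-c'(s)=0$. The $1$-forms of the new isotopy thus have compactly supported primitives, and we extend these to compactly supported Hamiltonian functions on $\Sigma\times\mathbb R^2$.

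The resulting Hamiltonian flow carries $V$ onto $\gamma\times\{y=c(1)\tau(x)\}$. This is the suspension defined by any compactly supported Hamiltonian equal to $-c(1)\tau(x)$ near $\gamma$, and Theorem 1 follows. $\Box$

## References

[1] V. I. Arnold, Lagrange and Legendre cobordisms I, *Funct. Anal. Appl.*, 14 (1980), 167–177.

[2] P. Biran and O. Cornea, Lagrangian cobordism I, *J. Amer. Math. Soc.*, 26 (2013), 295–340.

[3] M. R. Bisgaard, Topology of (small) Lagrangian cobordisms, arXiv:1706.08549.

[4] Yu. V. Chekanov, Lagrangian intersections, symplectic energy, and areas of holomorphic curves, *Duke Math. J.*, 95 (1998), 213–226.

[5] O. Cornea and E. Shelukhin, Lagrangian cobordism and metric invariants, *J. Diff. Geom.*, 112 (2019), 1–45.

[6] G. Dimitroglou Rizell, The classification of Lagrangians nearby the Whitney immersion, *Geom. Topol.*, 23 (2019), 3367–3458.

[7] G. Dimitroglou Rizell, E. Goodman and A. Ivrii, Lagrangian isotopy of tori in $S^2\times S^2$ and $\mathbb CP^2$, *Geom. Funct. Anal.*, 26 (2016), 1297–1358.

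[8] C. J. Earle and A. Schatz, Teichmüller theory for surfaces with boundary, *J. Diff. Geom.*, 4 (1970), 169–185.

[9] Y. Eliashberg and L. Polterovich, Local Lagrangian 2-knots are trivial, *Ann. of Math.*, 144 (1996), 61–76.

[10] D. B. A. Epstein, Curves on 2-manifolds and isotopies, *Acta Math.*, 115 (1966), 83–107.

[11] A. Gramain, Le type d'homotopie du groupe des difféomorphismes d'une surface compacte, *Ann. Sci. École Norm. Sup.*, 6 (1973), 53–66.

[12] M. Gromov, Pseudo holomorphic curves in symplectic manifolds, *Invent. Math.*, 82 (1985), 307–347.

[13] R. Hind, Lagrangian spheres in $S^2\times S^2$, *Geom. Funct. Anal.*, 14 (2004), 303–318.

[14] F. Lalonde and D. McDuff, The classification of ruled symplectic 4-manifolds, *Math. Res. Lett.*, 3 (1996), 769–778. (The source of the inflation technique.)

[15] D. McDuff, The structure of rational and ruled symplectic 4-manifolds, *J. Amer. Math. Soc.*, 3 (1990), 679–712.

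[16] D. McDuff and D. Salamon, *Introduction to symplectic topology*, third edition, Oxford University Press, 2017.

[17] L. Polterovich, The surgery of Lagrange submanifolds, *Geom. Funct. Anal.*, 1 (1991), 198–210.

[18] S. Smale, Diffeomorphisms of the 2-sphere, *Proc. Amer. Math. Soc.*, 10 (1959), 621–626.

[19] L. S. Suárez, Exact Lagrangian cobordism and pseudo-isotopy, arXiv:1412.0697.

[20] H. L. Tanaka, In simply-connected cotangent bundles, exact Lagrangian cobordisms are h-cobordisms, arXiv:1404.6273.

[21] W. P. Thurston, Some simple examples of symplectic manifolds, *Proc. Amer. Math. Soc.*, 55 (1976), 467–468.

[22] Z.-X. Wang, Local unknottedness of planar Lagrangians with boundary, arXiv:2108.04337.

[23] C. Wendl, *Holomorphic curves in low dimensions*, Lecture Notes in Math. 2216, Springer, 2018.
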